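# Wigner distribution functions in an external potential: a Dyson equation with a controlled error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a closed equation for the reduced Wigner function of a particle in an external potential, coupled with strength $\lambda$ to thermal optical phonons. Its solution is a density matrix and differs from the exact one by a power of $\lambda$ in trace norm, up to times $\lambda^{-2-\kappa}$. A short time average is needed unless the initial state varies slowly. The essential condition on the potential is Hölder continuity of the bare Green function in energy. We verify it for tunnelling structures, superlattices and bias ramps of any slope. We also show that the equation with a bare propagator in the self-energy, previously proposed as exact, can be wrong by order one on the kinetic time scale.

## I. Introduction

Sels and Brosens [1] proposed an exact equation for the reduced Wigner function of a particle coupled to a boson bath, with a self-energy built from the bare propagator. Their resummation treats the time intervals spanned by different bosons as disjoint. Nested and crossing intervals are lost, so their equation is the second-order Born approximation.

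Rigorous results cover other situations. Erdős [2] proved weak convergence to the Boltzmann equation at times of order $\lambda^{-2}$, without a rate and without an external potential. Error bounds for master equations [3,4] allow general system Hamiltonians. They require integrable bath correlations, whereas those of optical phonons are periodic in time. Longer times have been reached for static disorder added to the free Laplacian [5,6]; see also the proposed proof in [7]. In device physics one uses the self-consistent Born approximation [8,9], for which we know of no error bound in this setting. We prove one here.

Our result is the following. Put $\hbar$ and the mass equal to one, let $H_0=-\frac12\Delta+V(x)$ on $\mathfrak h=L^2(\mathbb R^3)$, and consider

$$
H_0+\omega\int b_y^\dagger b_y\,dy+\frac{\lambda}{\sqrt{2n_B+1}}\int A_y\,(b_y+b_y^\dagger)\,dy .\tag{1}
$$

This is the Hamiltonian of [1] with a static potential and $\omega_k=\omega>0$. Here $A_y$ is multiplication by a real function $g(x-y)$ with

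$$
|g|\le w^2,\qquad w(x)=\frac1{\pi(1+|x|^2)},\qquad \int w^2=1 .
$$

Initially the bath is thermal with occupation $n_B\ge0$, and the particle is in an independent state $\rho_0$. Let $\rho(t)$ be the exact reduced state. Define

$$
c_+=\frac{n_B+1}{2n_B+1},\quad c_-=1-c_+,\quad c(t)=\sum_{\sigma=\pm}c_\sigma e^{-i\sigma\omega t},\quad \mathcal D[B]=\int A_yBA_y\,dy .
$$

The closed equations are

$$
\partial_tS(t)=-iH_0S(t)-\lambda^2\int_0^tc(t-s)\,\mathcal D[S(t-s)]\,S(s)\,ds,\qquad S(0)=1,\tag{2}
$$

$$
\varrho(t,t')=S(t)\rho_0S(t')^*+\lambda^2\int_0^t\!ds\int_0^{t'}\!ds'\,c(s'-s)\,S(t-s)\,\mathcal D[\varrho(s,s')]\,S(t'-s')^* .\tag{3}
$$

They are of Volterra type and have unique solutions. The state $\rho^{sc}(t)=\varrho(t,t)$ obeys

$$
\partial_t\rho^{sc}=-i[H_0,\rho^{sc}]+\lambda^2\int_0^t\Big\{c(s-t)\mathcal D[\varrho(t,s)]S(t-s)^*-c(t-s)\mathcal D[S(t-s)]\varrho(s,t)+\text{h.c.}\Big\}ds .\tag{4}
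$$

In Wigner variables the commutator gives free streaming and the full Wigner kernel of $V$. Replacing $S(t)$ by $e^{-itH_0}$ and $\varrho(t,s)$ by $e^{-i(t-s)H_0}\rho^{sc}(s)$ gives back the equation of [1].

Let $R(z)=(z-H_0)^{-1}$, and fix $K\ge1$ and $0<\alpha<1$. Call an energy $E$ *regular* if the integral kernel of $R^2$ satisfies

$$
|R(E-m\omega+iv)^2(x,x')|\le Kv^{\alpha-1}\qquad(m\in\mathbb Z,\ \ 0<v\le1,\ \ x,x'\in\mathbb R^3).\tag{5}
$$

**Theorem.** *Suppose $|V|\le K$. Let $\rho_0$ be supported in the spectral subspace of $H_0$ for a closed set $I\subset[-K,K]$. Suppose all energies in $J=\{E:\operatorname{dist}(E,I)\le1/K\}$ are regular. There are $\kappa>0$, depending only on $\alpha$, and $C$, depending only on $K,\alpha,\omega$, with the following property. For $0<\lambda<1$, $0\le t\le\lambda^{-2-\kappa}$ and $\tau=\lambda^{-2+\kappa}$,*

$$
\Big\|\int_0^\tau\phi(s)\big[\rho(t+s)-\rho^{sc}(t+s)\big]ds\Big\|_1\le C\lambda^{\alpha/2},\qquad \phi(s)=\frac{6s(\tau-s)}{\tau^3},\tag{6}
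$$

$$
\|\rho(t)-\rho^{sc}(t)\|_1\le C\big(\lambda^{\kappa/2}+\tau\,\|[H_0,\rho_0]\|_1\big).\tag{7}
$$

The window $\tau$ is much shorter than the kinetic time $\lambda^{-2}$. For states that vary on the kinetic scale, $\|[H_0,\rho_0]\|_1=O(\lambda^2)$ and (7) needs no average. The trace norm controls every bounded observable, as well as the supremum norm of the Wigner function. The potential need not be small or slowly varying, and it may depend on $\lambda$.

Section II derives the Dyson equation and reduces the theorem to two estimates, which are proved in Section III. Section IV treats examples and the equation of [1]. The link between non-crossing diagrams and the full Fock space is known [10,11]. Approximate solutions built from creation operators alone were used in stochastic analysis [12]. Controlling recollisions by $L^q$ norms of the Green function, and continuing those bounds below the scale $\lambda^2$, are ideas of Black, Drogin and Hernández [6].

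## II. Perturbation theory

We use the doubled representation of the thermal bath [13]. A quantum has a label $\xi=(y,\sigma)$, with $\sigma=\pm$ and measure $d\xi=c_\sigma dy$. An $n$-quantum state is an $\mathfrak h$-valued square integrable function $\Psi(\xi_1,\dots,\xi_n)$, and $Q=\sigma_1+\dots+\sigma_n$. Define

$$
(a^\dagger\Psi)(\xi_1,\dots,\xi_n)=\frac1{\sqrt n}\sum_{j=1}^nA_{y_j}\Psi(\xi_1,\dots,\widehat{\xi_j},\dots,\xi_n),
$$

$$
(\ell^\dagger\Psi)(\xi_1,\dots,\xi_n)=A_{y_n}\Psi(\xi_1,\dots,\xi_{n-1}).
$$

The hat denotes omission. The operator $a^\dagger$ acts on symmetric functions and has norm at most $\sqrt{n+1}$ on $n$ quanta. The operator $\ell^\dagger$ acts on all functions and has norm at most one. With their adjoints $a$ and $\ell$, put

$$
H=H_0+\omega Q+\lambda(a+a^\dagger),\qquad H^{sc}=H_0+\omega Q+\lambda(\ell+\ell^\dagger),
$$

and let $\mathcal R(z),\mathcal R^{sc}(z)$ be the resolvents. Started from the vacuum, $H$ has the same Gaussian field correlations as (1) and therefore gives $\rho(t)$. For estimates linear in $\rho_0$ we may take $\rho_0=|\psi\rangle\langle\psi|$. We regard $\psi$ as a vector with no quanta.

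A bounded sequence $B=(B_m)_{m\in\mathbb Z}$ of operators on $\mathfrak h$ acts on either space as $B_Q$. Write $\|B\|=\sup_m\|B_m\|$ and $(\mathcal SB)_m=\sum_\sigma c_\sigma\mathcal D[B_{m+\sigma}]$. The definitions give

$$
\ell B\ell^\dagger=\mathcal SB,\qquad aBa^\dagger=\mathcal SB+X[B],\tag{8}
$$

where the exchange term is

$$
(X[B]\Psi)(\xi_1,\dots,\xi_n)=\sum_{j=1}^n\int d\xi\,A_yB_{Q+\sigma}A_{y_j}\Psi(\xi_1,\dots,\xi_n)\big|_{\xi_j\to\xi}.\tag{9}
$$

Let $G(z)$ be the vacuum block of $\mathcal R^{sc}(z)$. For $z=E+i\eta$, put $G_m=G(z-m\omega)$. On the sectors $n\ge1$ with $\xi_1$ fixed, $H^{sc}$ is a copy of $H^{sc}+\sigma_1\omega$. The Schur complement formula therefore gives the Dyson equation

$$
G_m=(z-m\omega-H_0-\lambda^2\Sigma_m)^{-1},\qquad\Sigma=\mathcal SG.\tag{10}
$$

It also gives the components of $\mathcal R^{sc}(z)\psi$:

$$
\psi_0=G_0\psi,\qquad\psi_{n+1}=\lambda G\ell^\dagger\psi_n .\tag{11}
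$$

Equation (10) is the Laplace transform of (2), with $S(t)$ the vacuum block of $e^{-itH^{sc}}$. By (11), the components of $\varphi(t)=e^{i\omega Qt}e^{-itH^{sc}}\psi$ satisfy

$$
\varphi_{n+1}(t)=-i\lambda\int_0^te^{i\sigma_{n+1}\omega s}S(t-s)A_{y_{n+1}}\varphi_n(s)\,ds .
$$

The partial trace of $|\varphi(t)\rangle\langle\varphi(t')|$ thus solves (3). Hence $\rho^{sc}(t)$ is the reduced state of the unitary evolution generated by $H^{sc}$, and is a density matrix.

For the bosonic problem we use the same dressed propagator and define

$$
\Psi_0=G_0\psi,\qquad\Psi_{n+1}=\lambda Ga^\dagger\Psi_n .\tag{12}
$$

Trace distances are at most two, so we may assume that $\lambda$ is small. Put

$$
\theta=\tfrac34\alpha,\qquad M=\lambda^{-\kappa},\qquad N=\lceil M^4\rceil,\qquad \lambda^2/M\le\eta\le M\lambda^2 .
$$

We write $U\lesssim U'$ for $U\le CM^DU'$, with an absolute exponent $D$. Finitely many such exponents occur, and $\kappa$ is chosen so that $D\kappa\le\alpha/4$ for all of them. A prime denotes the same object at $z'=E'+i\eta$.

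Section III proves the following for $E,E'\in J$, $1\le n\le N$ and every bounded sequence $O$:

$$
\|\Sigma\|\le C(1+\lambda^2/\eta),\tag{13}
$$

$$
\lambda^2\|X[G]\Psi_n\|\le\varepsilon\eta\|\Psi_{n-1}\|,\qquad
\lambda^2\|X[G^*OG']\Psi_n'\|\le\varepsilon\|O\|\,\|\Psi_{n-1}'\|,\qquad \varepsilon\lesssim\lambda^\theta .\tag{14}
$$

We first control the ladder map $\mathcal LO=\lambda^2\mathcal S[G^*OG']$. Let $\mathcal L_0$ be its value at $z'=z$, which preserves positivity, and put $Y=-\lambda^2\operatorname{Im}\Sigma/\eta$. By (13), $0\le Y\le b:=M^3$. Equation (10) gives $-\operatorname{Im}G/\eta=G^*(1+Y)G$, and hence

$$
\mathcal L_0(1+Y)=Y\le r(1+Y),\qquad r=\frac b{1+b}.
$$

Iteration yields $\mathcal L_0^n1\le(1+b)r^n$. Writing $\mathcal L^nO$ as an integral over $n$ labels and applying Cauchy–Schwarz, we obtain

$$
\|\mathcal L^nO\|\le(1+b)r^n\|O\| .\tag{15}
$$

By (8), $\langle\psi_n,O\psi_n'\rangle=\langle\psi_0,(\mathcal L^nO)\psi_0'\rangle$. In the bosonic case each of the $n$ steps leaves an exchange term, which vanishes on the vacuum. Thus

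$$
\langle\Psi_n,O\Psi_n'\rangle-\langle\psi_n,O\psi_n'\rangle=\lambda^2\sum_{j=1}^{n-1}\big\langle\Psi_j,X[G^*(\mathcal L^{n-1-j}O)G']\Psi_j'\big\rangle .
$$

For $n\le N$, (14) and (15) bound the modulus of the right side by

$$
\varepsilon(1+b)\|O\|\sum_{j=1}^{n-1}r^{n-1-j}\|\Psi_j\|\,\|\Psi'_{j-1}\| .\tag{16}
$$

Take $O=1$ and $z'=z$. Since $r\ge\frac12$ and $6(1+b)N\varepsilon\le1$ for small $\lambda$, induction on $n$ gives

$$
\|\Psi_n\|^2\le2(1+b)r^n\|\psi_0\|^2\qquad(n\le N).\tag{17}
$$

Here $r^N\le e^{-M/2}$ is smaller than every power of $\lambda$.

The vectors (12) lie in the domain of $H_0$. Using (10) and $\lambda a\Psi_{n+1}=\lambda^2(\Sigma_Q+X[G])\Psi_n$, we find

$$
(z-H)\sum_{n\le N}\Psi_n=\psi-\lambda^2\sum_{n<N}X[G]\Psi_n+(\lambda^2\Sigma_Q-\lambda a^\dagger)\Psi_N .
$$

As $\|\mathcal R(z)\|\le1/\eta$, equations (14) and (17) imply

$$
\Big\|\mathcal R(z)\psi-\sum_{n\le N}\Psi_n\Big\|\lesssim\lambda^\theta\|G_0\psi\| .\tag{18}
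$$

Now let $O$ be an operator on $\mathfrak h$ with $\|O\|\le1$. Sum (16) over $n\le N$, use (18), and bound the terms $\psi_n$ with $n>N$ by (15). For $E,E'\in J$ this gives

$$
\big|\langle\mathcal R\psi,O\mathcal R'\psi\rangle-\langle\mathcal R^{sc}\psi,O\mathcal R^{sc\,\prime}\psi\rangle\big|\lesssim\lambda^\theta\|G_0\psi\|\,\|G_0'\psi\| .\tag{19}
$$

It remains to return to the time domain. Put $\bar dE=\eta\,dE/\pi$. Then $\int\|\mathcal R\psi\|^2\bar dE=1$, the same holds for $\mathcal R^{sc}$ and $R$, and $\int\|G_0\psi\|^2\bar dE\le1$.

Energies outside $J$ contribute little. Choose a smooth $\chi$ equal to one on $I$ and supported within $1/2K$ of $I$, with derivatives bounded in terms of $K$. Duhamel's formula gives

$$
d_\psi(s):=\|(e^{-isH}-e^{-isH_0})\psi\|\le\lambda|s| .
$$

The Fourier representation of $\chi$ then gives $\|(1-\chi(H))\psi\|\le C\lambda$. Applying the spectral theorem to $\chi(H)\psi$, we get

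$$
\int_{E\notin J}\|\mathcal R\psi\|^2\,\bar dE\le C(\lambda^2+\eta).\tag{20}
$$

The same argument applies to $\mathcal R^{sc}$ and $R$.

For real $\nu$, Plancherel's theorem gives

$$
2\eta\int_0^\infty e^{(i\nu-2\eta)s}\operatorname{Tr}O\rho(s)\,ds=\int\langle\mathcal R(z)\psi,O\mathcal R(z+\nu)\psi\rangle\,\bar dE ,
$$

and likewise for $\rho^{sc}$. Use (19) where both energies lie in $J$ and (20) elsewhere. Cauchy–Schwarz and the supremum over $O$ yield, uniformly in $\nu$,

$$
\Big\|2\eta\int_0^\infty e^{(i\nu-2\eta)s}[\rho(s)-\rho^{sc}(s)]\,ds\Big\|_1\lesssim\lambda^\theta .\tag{21}
$$

Choose $\eta=\lambda^2/M$ and extend $\phi$ by zero. Since $\eta(t+\tau)\le2$, the function $s\mapsto\phi(s-t)e^{2\eta s}$ has $L^2$ norm $O(\tau^{-1/2})$, and its derivative has $L^2$ norm $O(\tau^{-3/2})$. Its Fourier transform therefore has $L^1$ norm $O(1/\tau)$. Integrating (21) against this transform costs a factor $C/(\eta\tau)=CM^2$. This proves (6).

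To prove (7), write $\rho_0=\sum_jp_j|u_j\rangle\langle u_j|$. Unitary invariance and contractivity of the partial trace give

$$
\|\rho(t+s)-\rho(t)\|_1\le s\|[H_0,\rho_0]\|_1+2\sum_jp_jd_{u_j}(s).\tag{22}
$$

Take now $\eta=1/\tau=M\lambda^2$, and let $P$ project on the vacuum sector. Then

$$
2\eta\int_0^\infty e^{-2\eta s}d_\psi(s)^2ds=2\operatorname{Re}\int\langle R\psi,(R-P\mathcal R)\psi\rangle\,\bar dE\le\frac CM .
$$

To obtain the last inequality, use (20) outside $J$. Inside $J$, (18) replaces $P\mathcal R\psi$ by $G_0\psi$, and (13) gives

$$
\|(G_0-R)\psi\|=\lambda^2\|G_0\Sigma_0R\psi\|\le\frac CM\|R\psi\| .
$$

Consequently $\int\phi\,d_\psi\,ds\le CM^{-1/2}$. The same reasoning applies to $H^{sc}$, for which $P\mathcal R^{sc}\psi=G_0\psi$ exactly. Averaging (22) against $\phi$ for both evolutions and using (6) proves (7).

## III. Self-energy and exchange terms

We now prove (13) and (14). Write $w_y$ for multiplication by $w(x-y)$. The map $W:u\mapsto(w_yu)_y$ is an isometry from $\mathfrak h$ into $L^2(\mathbb R^3;\mathfrak h)$. Moreover $A_y=w_y\zeta_yw_y$, where $\zeta_y$ is a multiplication operator of norm at most one. It follows that

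$$
\|\mathcal D[B]\|\le\sup_y\|w_yBw_y\|,\qquad\Big\|\int w_yu_y\,dy\Big\|^2\le\int\|u_y\|^2dy .\tag{23}
$$

Fix $E\in J$ and abbreviate $R_v=R(E-m\omega+iv)$. For $v\le1$,

$$
R_v=R_1+i\int_v^1R_u^2\,du,\qquad\|w_{y'}R_v^2w_y\|\le Kv^{\alpha-1}.\tag{24}
$$

Thus $\|w_yR_vw_y\|\le K_1:=1+K/\alpha$ for all $v>0$. Since $vR_v^*R_v=-\operatorname{Im}R_v$, both $\|w_yR_v\|^2$ and $\|R_vw_y\|^2$ are at most $K_1/v$.

Let $h(v)=\sup_{m,y}\|w_yG(E-m\omega+iv)w_y\|$. This function is continuous and at most $1/v$. By (23), it bounds the self-energy at height $v$. Equation (10) implies

$$
G=R+R(\lambda^2\Sigma+\lambda^4\Sigma G\Sigma)R,\tag{25}
$$

and therefore

$$
h\le K_1\big[1+\lambda^2h/v+(\lambda^2h/v)^2\big].
$$

For $v\ge v_0:=12K_1\lambda^2$, the bound $h\le3K_1$ implies $h<2K_1$. By continuity from large $v$, we have $h\le2K_1$ for all $v\ge v_0$.

Suppose $\eta<v_0$. For a unit vector $u$, the function $F(z)=\langle w_yu,G(z-m\omega)w_yu\rangle$ is the Stieltjes transform of a positive measure. For real $e$ we have $|E+i\eta-e|\ge(\eta/v_0)|E+iv_0-e|$, so

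$$
|F(E+i\eta)-F(E+iv_0)|\le\frac{v_0}\eta|\operatorname{Im}F(E+iv_0)| .
$$

An operator norm is at most twice the numerical radius. Hence $h(\eta)\le4K_1(1+v_0/\eta)$, which proves (13).

Next we need spatial decay, measured by

$$
[B]_q=\sup_y\Big(\int\|w_{y'}Bw_y\|^qdy'\Big)^{1/q},\qquad q=2+\frac2\theta .
$$

We restrict to $|m|\le N+1$, so that $|E-m\omega|\lesssim1$. All bounds on $R_v$ below also hold for its adjoint.

The Sobolev inequality gives $\|R_1\delta_x\|\le C(1+|E-m\omega|)$. The spectral theorem gives

$$
\partial_v\big(v\|R_v\delta_x\|^2\big)=\operatorname{Re}R_v^2(x,x).
$$

Integrating with (5), we obtain the Hilbert–Schmidt bound

$$
\|R_vw_y\|_{HS}\lesssim v^{-1/2}\qquad(0<v\le1).\tag{26}
$$

In particular $[R_v^2]_2\le\|R_v\|\sup_y\|R_vw_y\|_{HS}\lesssim v^{-2}$. Interpolation with the uniform bound in (24) gives

$$
[R_v^2]_q\lesssim v^{-\beta},\qquad\beta=\frac{1-\alpha+2\theta}{1+\theta}<1 .
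$$

Also $[R_1]_q\lesssim1$, by (26) and $\|R_1\|\le1$. Integrating in (24) therefore yields $[R_\eta]_q\lesssim1$.

The same exponent governs a Stein–Tomas estimate. The operator $WR_v^2W^*$ has norm at most $v^{-2}$ on $L^2$, and at most $Kv^{\alpha-1}$ from $L^1$ to $L^\infty$. By the Hilbert-space-valued Riesz–Thorin theorem, its norm from $L^{q/(q-1)}$ to $L^q$ is at most $Cv^{-\beta}$. The corresponding norm of $WR_1W^*$ is at most one. By (24), that of $WR_\eta W^*$ is at most $C$. Using $\eta R_\eta R_\eta^*=-\operatorname{Im}R_\eta$, we conclude that

$$
\Big(\int\|w_yR_\eta u\|^qdy\Big)^{1/q}\le C\eta^{-1/2}\|u\| .
$$

Since $q\ge2$, Minkowski's inequality extends this bound to Hilbert–Schmidt operators $u$, with Hilbert–Schmidt norms on both sides. Together with (26) it gives, for every bounded $Z$,

$$
[R_\eta ZR_\eta']_q\lesssim\|Z\|/\eta .\tag{27}
$$

Either resolvent in (27) may be replaced by its adjoint.

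By (13), the middle factor in (25) has norm $\lesssim\eta$. We also have $G=(1+\lambda^2G\Sigma)R=R(1+\lambda^2\Sigma G)$, with both brackets $\lesssim1$ in norm. Thus (25)–(27) imply

$$
[G_m]_q+[G_m^*]_q\lesssim1,\qquad[G_m]_2\lesssim\eta^{-1/2},\qquad[(G_m^*O_mG_m')^*]_q\lesssim\|O\|/\eta .\tag{28}
$$

Put $q_*=2+2\theta$. Then

$$
\frac1q+\frac1{q_*}=\frac12,\qquad\frac1{q_*}=\frac{1-\theta}2+\frac\theta q ,
$$

and Hölder's inequality gives

$$
[G_m]_{q_*}\lesssim\eta^{-(1-\theta)/2}.\tag{29}
$$

We can now estimate the exchange term. For a sequence $B$, set

$$
\mathsf B(y,y')=\max_{|m|\le N+1}\|w_yB_mw_{y'}\| ,
$$

and define $\mathsf G$ in the same way from $G$. The $n$ terms in (9) have equal norm, by symmetry. Applying (23) to the first and renaming the integration variables, we get

$$
\|X[B]\Psi_n\|^2\le n^2\int d\xi_1\cdots d\xi_n\int dy'\,\mathsf B(y_1,y')^2\,\|w_{y'}\Psi_n(\xi_1,\dots,\xi_n)\|^2 .
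$$

The recursion (12) and Cauchy–Schwarz give

$$
\|w_{y'}\Psi_n(\xi_1,\dots,\xi_n)\|^2\le\lambda^2\sum_{j=1}^n\mathsf G(y',y_j)^2\,\|w_{y_j}\Psi_{n-1}(\xi_1,\dots,\widehat{\xi_j},\dots,\xi_n)\|^2 .
$$

Integrate first over $y'$, using Hölder's inequality. For each $j$, the remaining integral equals $\|\Psi_{n-1}\|^2$. Therefore

$$
\|X[B]\Psi_n\|\le\lambda n^{3/2}\,\sup_y\|\mathsf B(y,\cdot)\|_q\ \sup_y\|\mathsf G(\cdot,y)\|_{q_*}\,\|\Psi_{n-1}\| .\tag{30}
$$

The maxima over $m$ cost at most $2N+3\lesssim1$ each. Insert (28) and (29), first with $B=G$, and then with $B=G^*OG'$ and $\Psi_n'$ in place of $\Psi_n$. Both inequalities in (14) follow, with

$$
\varepsilon\lesssim\lambda^3\eta^{-(3-\theta)/2}\lesssim\lambda^\theta .
$$

This completes the proof of the theorem.

## IV. Discussion

Consider first a free particle. More generally, suppose that $|e^{-itH_0}(x,x')|\le C|t|^{-3/2}$. Since

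$$
R(z)^2=-\int_0^\infty te^{izt}e^{-itH_0}dt ,
$$

every energy is regular with $\alpha=\frac12$. This includes all potentials with $0\le V\le C(1+|x|)^{-3-\delta}$, $\delta>0$. They have no bound state or zero resonance, and so satisfy this dispersive estimate by [14].

The free particle already shows that the propagators must be dressed. Take $V=0$, $n_B=0$ and a Gaussian $g$. On functions of momentum, $\mathcal D$ is then convolution with a Gaussian $|\gamma|^2$. Fix a large $T$, put $\eta=\lambda^2/T$, and let $\psi$ have momenta in $|p^2/2-3\omega/2|\le\eta$. We compare the probabilities of the shell

$$
\mathcal W=\{p:|p^2/2-\omega/2|\le\sqrt T\,\eta\},
$$

averaged in time with the weight $2\eta e^{-2\eta t}$.

Suppose the solution of the equation of [1], started at $t=0$, stays bounded in trace norm, as a density matrix must. Its averaged momentum distribution $\bar f$ then satisfies

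$$
(2\eta+\Gamma(p))\bar f(p)=2\eta|\hat\psi(p)|^2+\int k(p',p)\bar f(p')\,dp',
$$

$$
k(p,p')=\frac{4\eta\lambda^2|\gamma(p-p')|^2}{4\eta^2+(p^2/2-p'^2/2-\omega)^2},\qquad\Gamma(p)=\int k(p,p')\,dp' .
$$

As $\Gamma$ is bounded, the unique $L^1$ solution is a Neumann series of positive terms. On the support of $\hat\psi$ we have $\Gamma=\lambda^2(\Gamma_0+o(1))$, where $\Gamma_0>0$ is the golden-rule rate. On $\mathcal W$ we have $\Gamma=O(\lambda^2\eta)$. The one-emission term alone gives

$$
\liminf_{\lambda\to0}\int_{\mathcal W}\bar f\ge\frac{\Gamma_0T}{2+\Gamma_0T}\,\frac2\pi\arctan\frac{\sqrt T-1}2 .\tag{31}
$$

By (20) and (21), the exact probability can be computed from (11), using only energies $|E-3\omega/2|\le\omega/4$, up to an error $o(1)$. Since $H^{sc}\ge-2\lambda$, for these energies $\|G_m\|\le C$ when $m\ge2$, and $\|\operatorname{Im}G_2\|\le C\eta$. Hence $\Sigma_1(p)$ is bounded and Lipschitz, with imaginary part $O(\eta)$.

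The denominator of $G_1(p)$ therefore has imaginary part between $\eta$ and $2\eta$. Its real part vanishes on every ray from the origin, and has modulus at most $\eta$ on a bounded set of measure at least $\eta/C$. On that set $-\operatorname{Im}G_1\ge1/(5\eta)$. It follows that $-\operatorname{Im}\Sigma_0\ge1/C$ and $|G_0|\le C\lambda^{-2}$ on the support of $\hat\psi$, with $C$ independent of $T$.

The component $\psi_0$ has no weight in $\mathcal W$, and the components with $n\ge2$ have total weight $O(\lambda^2)$. The weight of $\psi_1$ in $\mathcal W$ is at most

$$
C\lambda^{-2}\int_{\mathcal W}dp\int|G_1(p)|^2\,\bar dE\le C\lambda^{-2}|\mathcal W|\le\frac C{\sqrt T}.\tag{32}
$$

For large $T$, (31) is close to one and (32) is close to zero. The equation of [1] thus misses the natural linewidth of the emission, by nearly the largest possible trace distance. This occurs on the energy scale $\lambda^2$ and does not contradict the Boltzmann limit of [2].

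We turn to layered structures, $V=V(x_1)$. Let $\mu_x$ be the local spectral measure of $H_1=-\frac12\partial^2+V$ at $x\in\mathbb R$. We claim that $E$ is regular with $\alpha=\frac13$, for a suitable $K$, whenever

$$
\mu_x([e-\delta,e+\delta])\le C\delta^{1/3}\qquad(x\in\mathbb R,\ \ 0<\delta\le1,\ \ e\in E+\omega\mathbb Z).\tag{33}
$$

The squared transverse resolvent at $\zeta=e-e'+iv$ has kernel

$$
\frac{r\,\mathrm K_1(\varkappa r)}{\pi\varkappa},\qquad\varkappa=\sqrt{-2\zeta},\quad\operatorname{Re}\varkappa>0 ,
$$

where $r$ is the transverse distance and $\mathrm K_1$ is the modified Bessel function. We have $|u\mathrm K_1(u)|\le C(1+|u|)^{1/2}e^{-\operatorname{Re}u}$ and $\operatorname{Re}\varkappa\ge v/|\varkappa|$. The kernel is therefore at most $C(v|\zeta|)^{-1/2}$, and at most $C/|\zeta|$ when $e'\ge e$.

To obtain $R^2$, integrate this kernel over $e'$ against the off-diagonal spectral measure of $H_1$. Its variation is at most $(\mu_{x_1}+\mu_{x_1'})/2$. By (33) and a dyadic decomposition, $|e'-e|\le1$ contributes at most $Cv^{-2/3}$. Comparison with the free resolvent at height $2\|V\|_\infty+1$ gives $\mu_x([j,j+1])\le C(1+|j|)^{-1/2}$. Summing over unit intervals bounds the remaining contribution by $Cv^{-1/2}$, uniformly in $e$. This proves the claim.

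A constant force over a finite total bias is covered by the following case. Let $V\in C^1$ be nonincreasing with $|V|\le K$. Let $u$ be any real normalized function in the spectral subspace of $[e-\delta,e+\delta]$. Since $\mu_x([e-\delta,e+\delta])$ is the supremum of $u(x)^2$ over such $u$, it suffices to bound $\|u\|_\infty$. Put

$$
\mathcal E=\tfrac12u'^2+(e-V)u^2,\qquad\mathcal E'=-V'u^2-2u'(H_1-e)u .
$$

The first term of $\mathcal E'$ is nonnegative, and $\mathcal E(\pm\infty)=0$. Integrating from either end gives $|\mathcal E|\le2\delta\|u'\|\le C\delta(1+|e|)^{1/2}$.

For $e\ge K+1$ this yields $u^2\le C\delta$, and for $e<-K-1$ the subspace is empty. Otherwise let $|u|$ attain its maximum $u_*$ at $x_*$. There $u'=0$, so $|e-V(x_*)|u_*^2\le C\delta$. Monotonicity then gives $u'^2\le C\delta$ for all $x\ge x_*$. Thus $|u|\ge u_*/2$ on an interval of length $u_*/(C\sqrt\delta)$, and normalization implies $u_*^2\le C\delta^{1/3}$. All energies are therefore regular, with constants independent of the slope and length of the ramp.

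For the last two examples, note that a solution of $H_1u=eu$ with $e\ge-K$ changes $|u|^2+|u'|^2/(1+|e|)$ by at most a bounded factor over a fixed length. This is Gronwall's inequality, applied to $|u|^2+|u'|^2/(2e)$ when $e\ge1$.

Suppose $V$ equals constants $V_\pm$ on the two sides of a bounded interval, as in a resonant tunnelling diode or a quantum well. Apart from finitely many eigenvalues,

$$
\frac{d\mu_x}{de}=\sum_{\pm:\ e>V_\pm}\frac{|u_\pm(e,x)|^2}{2\pi k_\pm},\qquad k_\pm=\sqrt{2(e-V_\pm)},
$$

where $u_\pm$ are the scattering states with unit incoming amplitude. On the incoming side, $|u_\pm|\le2$ and $|u_\pm'|\le2k_\pm$. The Gronwall bound carries this across the structure. On the far side, $u_\pm$ is a single exponential of nonincreasing modulus. Hence (33) holds, locally uniformly in $E$, whenever $E+\omega\mathbb Z$ avoids the eigenvalues. Capture into the well and escape from it are included in the theorem.

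Finally, let $V$ have period $L$. In each band $d\mu_x=|u_k(x)|^2|dk|/\pi$, where the Bloch wave $u_k$ has unit mean square. The Gronwall bound and $\int_0^L|u_k'|^2=2\int_0^L(e-V)|u_k|^2$ show that $|u_k|\le C$. Variation of constants shows that the discriminant $2\cos kL$ has a bounded derivative in $e$. Hence $k$ changes by at most $C\delta^{1/2}$ over an energy interval of length $2\delta$. Only a bounded number of bands meet that interval, because each band function differs from a free one by at most $K$. Thus (33) holds at every energy, including the miniband edges.

## V. Conclusion

Dressing the propagators turns the Dyson equation for the reduced Wigner function into an approximation with a proven error. The resulting equation preserves positivity and retains the full quantum dynamics in the potential. It is accurate in trace norm beyond the kinetic time, in the sense of (6) and (7). The proof uses no decay of bath correlations and no translation invariance of the particle Hamiltonian.

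The theorem concerns dispersionless phonons, a bounded short-range coupling and a bounded static potential. It does not cover dispersive phonons, which [2] treats for $V=0$, or time-dependent potentials. We have not taken a further Markovian limit of (4). Whether the time average can be removed for all initial states remains open.

## References

1. D. Sels and F. Brosens, *Wigner distribution functions for complex dynamical systems: the emergence of the Wigner-Boltzmann equation*, Phys. Rev. E **88**, 042101 (2013).
2. L. Erdős, J. Stat. Phys. **107**, 1043 (2002); arXiv:math-ph/0108025.
3. F. Nathan and M. S. Rudner, Phys. Rev. B **102**, 115109 (2020).
4. J. Agerskov and F. Nathan, arXiv:2603.04504.
5. L. Erdős, M. Salmhofer and H.-T. Yau, Acta Math. **200**, 211 (2008).
6. A. Black, R. Drogin and F. Hernández, arXiv:2506.06468.
7. Y. Gao, arXiv:2612.44282.
8. L. P. Kadanoff and G. Baym, *Quantum Statistical Mechanics* (Benjamin, 1962).
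9. R. Lake, G. Klimeck, R. C. Bowen and D. Jovanovic, J. Appl. Phys. **81**, 7845 (1997).
10. L. Accardi, Y. G. Lu and I. Volovich, arXiv:hep-th/9412241.
11. P. Neu and R. Speicher, arXiv:cond-mat/9410064.
12. G. Cannizzaro, M. Gubinelli and F. Toninelli, arXiv:2304.05730.
13. H. Araki and E. J. Woods, J. Math. Phys. **4**, 637 (1963).
14. M. Goldberg and W. Schlag, Commun. Math. Phys. **251**, 157 (2004).
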